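\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\parskip\medskipamount
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}{Lemma}[section]
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}}
\newcommand\E{{\mathbb E}}
\newcommand\N{{\mathbb N}}
\newcommand\Z{{\mathbb Z}}
\newcommand\sA{{\mathcal A}}
\newcommand\sR{{\mathcal R}}
\newcommand\br[1]{\langle#1\rangle}

\begin{document}
\title{\textbf{Scenery reconstruction by cancelling the jumps
of a random walk with exponential tails}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Give each integer a random color and record the colors met by a random
walk. Hart, Machado and Matzinger showed that with five colors this record
determines the coloring, up to shift and reflection, even when the walk
has unbounded jumps, as long as the jumps are rare and have rapidly
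decaying exponential tails. We give a short, self-contained proof of their
theorem. The record is sampled at random times and weighted with signs, in
such a way that the contribution of the jumps averages to zero. The proof
works for any number of colors from three upwards.
\end{abstract}

\section{Introduction}

A \emph{scenery} with $q$ colors is a map $\xi:\Z\to\{1,\ldots,q\}$. A
random walk $S$ with $S_0=0$ moves through the scenery, and an observer is
told the successive colors
$$
\chi:=(\xi(S_0),\xi(S_1),\xi(S_2),\ldots)
$$
but not the positions. The observer's task is to find $\xi$. We write
$\xi\approx\eta$ if the sceneries $\xi$ and $\eta$ differ by a shift,
possibly combined with a reflection. One can only ask for $\xi$ up to this
equivalence, and examples of Lindenstrauss~\cite{Lin} show that some
sceneries must be excluded. It is therefore natural to draw $\xi$ at random.

The question is a strengthening of the problem of telling two given
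sceneries apart, which was studied by Benjamini and Kesten~\cite{BK}. For
simple random walk, Matzinger reconstructed almost every scenery with three
colors~\cite{M3} and with two colors~\cite{M2}. L\"owe, Matzinger and
Merkl~\cite{LMM} treated walks with bounded jumps when there are
sufficiently many colors. The survey~\cite{dHS} describes these results
and their connection with ergodic theory.

Unbounded jumps were handled by Hart, Machado and Matzinger~\cite{HMM},
under the following conditions on the walk, where $\epsilon>0$ and $c>0$:
\begin{gather}
P(|S_1|\neq1)=\epsilon, \label{S1}\\
P\bigl(|S_1|=i \bigm| |S_1|\neq1\bigr)\leq e^{-ci}\qquad(i\geq0), \label{S2}\\
P(S_1=i)=P(S_1=-i)\qquad(i\geq0), \label{S3}\\
P(S_1=0)>0. \label{S4}
\end{gather}
Their main theorem is the case $q=5$, with $c$ sufficiently large, of the
result proved here.

\begin{theorem}\label{main}
There is an $\epsilon_0>0$ with the following property. Let $q\geq3$, and
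let the colors $\xi(x)$ be i.i.d., uniform on $\{1,\ldots,q\}$ and
independent of $S$. Suppose that (\ref{S1})--(\ref{S4}) hold with
$0<\epsilon\leq\epsilon_0$ and $c\geq2$. Then some measurable map
$$
\sA:\{1,\ldots,q\}^\N\to\{1,\ldots,q\}^\Z
$$
satisfies $P(\sA(\chi)\approx\xi)=1$.
\end{theorem}

As in~\cite{HMM}, the map $\sA$ depends on the increment distribution.

The proof in~\cite{HMM}, the only earlier one we know of, extends a known
piece of scenery one site at a time. It uses entropy bounds for paths with
few jumps, the stationary law of the position of the walk at the
occurrences of a pattern, and estimates for ratios of transition
probabilities. It also takes two results from~\cite{LMM}: one to obtain an
initial piece, and one to raise the probability of success to one. We need
none of these steps. Instead of controlling what a path with jumps can
read, we cancel such paths exactly, so that the combinatorics involves only
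nearest-neighbor paths. All the results we quote are textbook facts, the
deepest being the local limit theorem. (It is remarked in~\cite{HMM} that
(\ref{S3}) could be weakened to zero mean. Our argument does use symmetry.)

Several ingredients have earlier sources. Representing a scenery as a path
on a regular tree is Matzinger's idea~\cite{M3}. The path count in
Lemma~\ref{rigid} is the one used in~\cite{HMM}, and both~\cite{HMM}
and~\cite{LMM} search for patterns in exponentially long time windows. For
periodic sceneries, Matzinger and Lember~\cite{ML} undo the effect of the
walk by combining observations at different time lags; see also~\cite{FTY}.
Simulating a signed mixture by sampling with signs is a familiar Monte
Carlo device, known in quantum computing as probabilistic error
cancellation~\cite{TBG}.

Section~\ref{sec:aux} solves three auxiliary problems. In
Section~\ref{sec:scale} we give an algorithm which extracts from the
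observations a list $W_n$ of patterns for each $n$. Section~\ref{sec:events}
shows that, for large $n$, this list contains a certain pattern located at
the origin, and contains only patterns that can be read without jumping. In
Section~\ref{sec:whole} we deduce that the lists determine the scenery.

\section{Three auxiliary problems}\label{sec:aux}

Each of the following problems supplies one tool. A \emph{simple path} is a
map $R$ from a finite or infinite interval of integers to $\Z$, all of
whose steps $R(t+1)-R(t)$ equal $\pm1$.

\subsection{Imitating a simple random walk}\label{sec:signs}

Let $\mu$ be the law of $S_1$ and let $\nu:=(\delta_1+\delta_{-1})/2$.
Products and powers of measures will mean convolutions. Suppose first that
the only non-unit steps have length zero. Then
$$
\nu=\frac1{1-\epsilon}\,\mu-\frac{\epsilon}{1-\epsilon}\,\mu^0.
$$
Thus a step of simple random walk is a mixture of ``wait one unit of time''
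and ``do not wait'', the second having a small negative weight. The same
holds in general if longer waits are allowed. Put
$$
L:=2+\sum_{i\geq0}(i+1)(6e^{-2})^i<\infty.
$$

\begin{lemma}\label{inverse}
If $c\geq2$ and $\epsilon L\leq1/2$, there are real numbers $a_0,a_1,\ldots$
with $a_1>0$ and
$$
\nu=\sum_ja_j\mu^j,\qquad \sum_j|a_j|\leq1+\epsilon L,\qquad
\sum_j|a_j|(3/2)^j\leq2.
$$
\end{lemma}

\begin{proof}
Let $Q_0=1$, $Q_1=z$, $Q_{i+1}=2zQ_i-Q_{i-1}$ be the Chebyshev polynomials.
By induction, $Q_i$ has degree $i$, the absolute values of its coefficients
sum to at most $3^i$, and $Q_i(\nu)=(\delta_i+\delta_{-i})/2$. Write
$r_i\leq e^{-2i}$ for the left side of~(\ref{S2}). By symmetry,
\begin{equation}\label{fixed}
\nu=\mu+\epsilon h(\nu),\qquad\mbox{where }
h(x):=x-\sum_{i\neq1}r_iQ_i(x).
\end{equation}
Consider the closed ball of radius $2$ in a commutative Banach algebra with
a unit of norm one. On this ball $Q_i$ is bounded by $6^i$ and is
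$i6^i$-Lipschitz, so $h$ is bounded by $L$ and is $L$-Lipschitz. Hence, if
$\|y\|\leq3/2$, the map $x\mapsto y+\epsilon h(x)$ is a contraction of the
ball and has exactly one fixed point there.

Apply this to the algebra of real power series with norm
$\|\sum a_jz^j\|=\sum|a_j|(3/2)^j$, taking $y=z$. We obtain a series
$a=z+\epsilon h(a)$. It satisfies $\|a-z\|\leq\epsilon L$, which gives
$a_1>0$ and both inequalities. Substituting $\mu$ for $z$ is a homomorphism
of norm one into $\ell^1(\Z)$. So $a(\mu)$ lies in the ball of radius $2$
of $\ell^1(\Z)$ and solves $x=\mu+\epsilon h(x)$. By~(\ref{fixed}) and
uniqueness, $a(\mu)=\nu$.
\end{proof}

Set $\alpha:=1/\sum_j|a_j|$. Let $J=(J_1,J_2,\ldots)$ be i.i.d.\ and
independent of $(\xi,S)$, with $P(J_t=j)=\alpha|a_j|$. Define
$$
Z_t:=S_{J_1+\cdots+J_t},\qquad \sigma_t:=\operatorname{sign}(a_{J_t}).
$$
The colors $\xi(Z_t)$ and the signs $\sigma_t$ can be computed from $\chi$
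and $J$. The pairs $(Z_t-Z_{t-1},\sigma_t)$ are i.i.d., and
Lemma~\ref{inverse} says that
\begin{equation}\label{difference}
m_+(x)-m_-(x)=\alpha\nu(x),\qquad\mbox{where }
m_\pm(x):=P(Z_1=x,\ \sigma_1=\pm1).
\end{equation}
For the analysis only, we label the steps of $Z$ using further independent
randomness. A step with increment $x$ and sign $+1$ is declared
\emph{clean} with probability $\alpha\nu(x)/m_+(x)$. All other steps are
\emph{dirty}. By~(\ref{difference}), a dirty step with increment $x$ and a
prescribed sign has probability $m_-(x)$, whichever sign is prescribed.
Therefore:
\begin{enumerate}
\item[(i)] A step is clean with probability $\alpha$. Given that it is
clean, its sign is $+1$ and its increment has law $\nu$.
\item[(ii)] Given $\xi$, $Z$ and all the labels, the signs of the dirty
steps are independent and uniform on $\{-1,+1\}$.
\end{enumerate}

The increments of $Z$ are symmetric and have variance
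$v=\E J_1\,\E S_1^2<\infty$. Since $a_1>0$, they take each of the values
$0,\pm1$ with positive probability. For such a walk, the local limit
theorem \cite[Section~3.5]{Dur} states that
$\sqrt{2\pi vt}\,P(Z_t=x)-e^{-x^2/(2vt)}\to0$ uniformly in $x$. In
particular,
\begin{equation}\label{llt}
\max_xP(Z_t=x)=O(t^{-1/2}),\qquad P(Z_t=0)\sim(2\pi vt)^{-1/2}.
\end{equation}

\subsection{Recognizing an interval crossed by a simple path}

Different simple paths across an interval read different words, and we want
a quantity that these words have in common. Let $G$ be the group with
generators $\gamma_1,\ldots,\gamma_q$, indexed modulo $q$, and relations
$\gamma_i^2=1$. Its Cayley graph is the $q$-regular tree. The
\emph{length} $|g|$ of $g\in G$ is its distance from $1$ in this tree. For
a word of colors, set
$$
\pi(u_0u_1\ldots u_m):=
\gamma_{u_0+u_1}\gamma_{u_1+u_2}\cdots\gamma_{u_{m-1}+u_m}.
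$$
If $\eta$ is a scenery and $R$ is a simple path from $x$ to $y$, then
$$
\eta\br{x,y}:=\pi(\eta\circ R)
$$
does not depend on $R$, because a step followed by its reversal contributes
a factor $\gamma_i^2=1$. For example, let $q=5$ and give the sites
$0,1,2,3$ the colors $1,2,5,4$. The path $0,1,2,1,2,3$ reads $125254$, and
$$
\pi(125254)=\gamma_3\gamma_2\gamma_2\gamma_2\gamma_4
=\gamma_3\gamma_2\gamma_4=\pi(1254).
$$
Concatenating paths gives $\eta\br{x,y}\,\eta\br{y,z}=\eta\br{x,z}$.

\begin{lemma}\label{tree}
For all $x,y\in\Z$ and $g\in G$ we have $P(\xi\br{x,y}=g)\leq2^{-|g|}$.
Moreover, almost surely $|\xi\br{0,x}|\geq|x|/4$ for all but finitely many
$x$.
\end{lemma}

\begin{proof}
The sums $\xi(i)+\xi(i+1)$ modulo $q$ are i.i.d.\ and uniform. So, as $y$
moves away from $x$ in either direction, $\xi\br{x,y}$ performs a simple
random walk on the tree, started at $1$. By symmetry, all elements of a
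given length $\ell$ are equally likely, and there are at least
$(q-1)^\ell\geq2^\ell$ of them. This proves the first claim. At each step,
whatever the past, the length goes up by one with probability at least
$2/3$, and otherwise goes down by one. It thus dominates a walk with drift
$1/3$, and the strong law of large numbers gives the second claim.
\end{proof}

\subsection{Comparing sceneries that can be read on each other}

Call a scenery $\eta$ \emph{rigid} if the identity is the only simple path
$\theta:\Z\to\Z$ with $\eta\circ\theta=\eta$. Suppose that $\eta$ is rigid
and that
\begin{equation}\label{mutual}
\eta=\zeta\circ\varphi\quad\mbox{and}\quad\zeta=\eta\circ\psi
\end{equation}
for a scenery $\zeta$ and simple paths $\varphi,\psi:\Z\to\Z$. Then the
simple path $\psi\circ\varphi$ is the identity, so $\varphi$ is injective.
An injective simple path never turns around, and hence $\eta\approx\zeta$.

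\begin{lemma}\label{rigid}
Almost surely, $\xi$ is rigid.
\end{lemma}

\begin{proof}
Fix $y<x$. A simple path with $\theta(x)=y$ satisfies $\theta(i)<i$ for all
$i\geq x$. There are $2^n$ choices for its restriction to $[x,x+n]$. For
each choice, revealing the colors from left to right shows that
$\xi(i)=\xi(\theta(i))$ holds for all $i\in[x,x+n]$ with probability
$q^{-n-1}$. Since $2^nq^{-n-1}\to0$, almost surely no simple path has
$\theta(x)=y$ and $\xi\circ\theta=\xi$. The case $y>x$ is the mirror image,
and there are countably many pairs $(x,y)$.
\end{proof}

\section{Reconstruction at a single scale}\label{sec:scale}

\subsection{Tours and summaries}

We first fix the constants. For an integer $b\geq1$, put $K:=b^2$ and let
$\beta:=\nu^K(b)$ be the probability that simple random walk advances by
$b$ in $K$ steps. By Stirling's formula, $\beta$ is of order $1/b$. We can
therefore choose a multiple $b$ of $10$, and then $\epsilon_0>0$, such that
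\begin{equation}\label{constants}
\beta/32\geq2^{-b/200}\qquad\mbox{and}\qquad(1+\epsilon_0L)^{K+4}\leq2.
\end{equation}
From now on $\epsilon\leq\epsilon_0$ and $c\geq2$. Then Lemma~\ref{inverse}
applies and $\alpha^{K+4}\geq1/2$. At scale $n\geq1$ we use
$$
k=k_n:=(K+4)n\qquad\mbox{and}\qquad T=T_n:=2^{bn/10}.
$$

\begin{definition}
A \emph{tour} at scale $n$ is a simple path $R:[0,k]\to\Z$ that spends its
first $4n$ steps going straight from $0$ to $-n$, then to $n$, then back to
$0$, and that satisfies $R(4n+Km)=bm$ for $m=1,\ldots,n$.

The \emph{summary} of a word $u_0\ldots u_k$ consists of the letters
$u_0,\ldots,u_{4n}$ together with the group elements
$\pi(u_{4n}\ldots u_{4n+Km})$, $m=1,\ldots,n$.
\end{definition}

On a scenery $\eta$, all tours read words with the same summary, which we
call $w_n(\eta)$. Its letters record $\eta$ on $[-n,n]$. Its group elements
are $\eta\br{0,bm}$, $m=1,\ldots,n$, and they will serve to locate these
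letters. Because a tour advances slowly, it is fairly likely to occur. By
(i) and~(\ref{constants}), the probability that the first $k$ steps of $Z$
are clean and form a tour is
\begin{equation}\label{pn}
p_n=\alpha^k2^{-4n}\beta^n\geq(\beta/32)^n\geq T^{-1/20}.
\end{equation}
Finally, let $\sR_n(\eta)$ be the set of summaries of the words
$\eta\circ R$, where $R$ ranges over all simple paths $[0,k]\to[-T,T]$.

\subsection{The algorithm}

For $0\leq t<T$, call $(Z_t,\ldots,Z_{t+k})$ the \emph{block} at time $t$.
Its summary is that of the word $\xi(Z_t)\ldots\xi(Z_{t+k})$, and its sign
is the product $\sigma_{t+1}\cdots\sigma_{t+k}$. For a summary $w$, let
$N(w)$ be the number of blocks with summary $w$, and let $V(w)$ be the sum
of their signs.

\noindent\textbf{Algorithm.} From $\chi$ and $J$, compute the list
$$
W_n:=\bigl\{w:\ V(w)>kn\sqrt{N(w)}\bigr\}.
$$

\subsection{When the algorithm succeeds}

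We say that the algorithm succeeds at scale $n$ on the event
$$
A^n:=\{w_n(\xi)\in W_n\subset\sR_n(\xi)\}.
$$
Call a block clean if all its steps are clean, and let $N_0(w)$ be the
number of clean blocks with summary $w$. Success depends on four events.
\begin{description}
\item[$B^n$:] All blocks stay inside $[-T,T]$.
\item[$C^n$:] The summary at the origin is often read cleanly:
$N_0(w_n(\xi))\geq T^{1/3}$.
\item[$D^n$:] It is not read too often in total: $N(w_n(\xi))\leq T^{3/5}$.
\item[$F^n$:] The blocks that are not clean nearly cancel:
$|V(w)-N_0(w)|\leq kn\sqrt{N(w)}$ for every $w$.
\end{description}

\begin{lemma}\label{inclusion}
For all sufficiently large $n$, $B^n\cap C^n\cap D^n\cap F^n\subset A^n$.
\end{lemma}

\begin{proof}
If $w\in W_n$, then $F^n$ gives $N_0(w)>0$. A clean block is a simple path,
so $w\in\sR_n(\xi)$ by $B^n$. Now take $w=w_n(\xi)$. For large $n$, the
events $C^n$ and $D^n$ give
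$$
N_0(w)\geq T^{1/3}>2knT^{3/10}\geq2kn\sqrt{N(w)},
$$
and then $w\in W_n$ by $F^n$.
\end{proof}

\section{Eventual occurrence of $B^n$, $C^n$, $D^n$ and $F^n$}
\label{sec:events}

We show that, almost surely, each of the four events holds for all large
$n$. By Lemma~\ref{inclusion}, this will prove that
\begin{equation}\label{success}
P(A^n\mbox{ holds for all large }n)=1.
\end{equation}

\subsection{The event $B^n$}

By the strong law of large numbers, almost surely
$\max_{t\leq T+k}|Z_t|=o(T)$ as $n\to\infty$.

\subsection{The event $C^n$}

Let $0=\tau_0<\tau_1<\cdots$ be the times at which $Z$ visits $0$.
Splitting according to the last visit up to time $t$ gives
$$
1=\sum_{s=0}^tP(Z_s=0)P(\tau_1>t-s)\geq P(\tau_1>t)\sum_{s=0}^tP(Z_s=0).
$$
By~(\ref{llt}), $P(\tau_1>t)=O(t^{-1/2})$, and so $\E\tau_1^{0.45}<\infty$.
By the strong law, almost surely
$$
\tau_j^{0.45}\leq\sum_{i=1}^j(\tau_i-\tau_{i-1})^{0.45}=O(j).
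$$
Put $M:=\lfloor T^{2/5}/k\rfloor$. It follows that, almost surely,
$\tau_{Mk}=O(T^{8/9})$, so $\tau_{Mk}<T$ for all large $n$.

Let $X$ be the number of times among $\tau_k,\tau_{2k},\ldots,\tau_{Mk}$ at
which $Z$ begins a tour consisting of clean steps. These stopping times are
at least $k$ apart, so $X$ is binomial with parameters $M$ and $p_n$.
By~(\ref{pn}), $Mp_n\geq T^{7/20}/(2k)\geq2T^{1/3}$ for large $n$.
Chebyshev's inequality then gives
$$
P(X<T^{1/3})\leq\frac4{Mp_n}\leq2T^{-1/3},
$$
which is summable in $n$. Since $N_0(w_n(\xi))\geq X$ when $\tau_{Mk}<T$,
the Borel--Cantelli lemma completes the argument.

\subsection{The event $D^n$}

Let $N'$ be the number of blocks that visit $I:=[0,bn]$. Each time belongs
to at most $k+1$ blocks, so by~(\ref{llt}),
$$
\E N'\leq(k+1)\sum_{t\leq T+k}P(Z_t\in I)=O(n^2T^{1/2}).
$$
Let $N''$ be the number of blocks that avoid $I$ and for which the last
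group element $g$ of the summary satisfies $|g|\geq bn/4$ and
$g=\xi\br{0,bn}$. For a block avoiding $I$, the element $g$ is determined
by $Z$ and the colors outside $I$, and these are independent of
$\xi\br{0,bn}$. So Lemma~\ref{tree} gives $\E N''\leq T2^{-bn/4}\leq1$. By
Markov's inequality,
$$
P(N'+N''>T^{3/5})=O(n^2T^{-1/10}),
$$
which is summable. Also by Lemma~\ref{tree}, almost surely
$|\xi\br{0,bn}|\geq bn/4$ for all large $n$, and in that case
$N(w_n(\xi))\leq N'+N''$. Borel--Cantelli again applies.

\subsection{The event $F^n$}

Condition on $\xi$, $Z$ and the labels. This fixes $N(w)$ and $N_0(w)$ for
every $w$, and only the at most $T$ summaries with $N(w)>0$ need to be
considered. The difference $V(w)-N_0(w)$ is the sum of the signs of those
blocks with summary $w$ that contain a dirty step. Split it into $k$ sums
according to the starting time of the block modulo $k$. The blocks in one
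such sum have no steps in common. By (ii), each sum therefore consists of
at most $N(w)$ independent uniform signs. By Hoeffding's inequality, its
absolute value exceeds $n\sqrt{N(w)}$ with probability at most
$2e^{-n^2/2}$. Hence $F^n$ fails with probability at most $2kTe^{-n^2/2}$,
which is summable. This completes the proof of~(\ref{success}).

\section{Recovering the whole scenery}\label{sec:whole}

It remains to show that the lists $W_n$ determine the scenery.

\begin{definition}
A scenery $\eta$ is \emph{typical} if it is rigid and has the following two
properties.
\begin{enumerate}
\item[(a)] $|\eta\br{0,x}|\geq|x|/4$ for all but finitely many $x$.
\item[(b)] For all large $m$: if $|x|,|x'|\leq2T_{m+1}$ and
$|y-x|,|y'-x'|\leq Km$, and if $\eta\br{x,y}$ and $\eta\br{x',y'}$ are equal
and of length at least $bm/4$, then $|x-x'|\leq2Km$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{typical}
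Almost surely, $\xi$ is typical.
\end{lemma}

\begin{proof}
By Lemmas~\ref{tree} and~\ref{rigid}, only (b) needs checking. For a given
$m$ there are $O(m^22^{bm/5})$ choices of $(x,y,x',y')$. If $|x-x'|>2Km$,
then $\xi\br{x,y}$ and $\xi\br{x',y'}$ depend on disjoint sets of sites. By
Lemma~\ref{tree}, they are then equal and of length at least $bm/4$ with
probability at most $2^{-bm/4}$. So the condition fails at $m$ with
probability $O(m^22^{-bm/20})$, which is summable.
\end{proof}

The next lemma is deterministic.

\begin{lemma}\label{unique}
Let $\eta$ and $\zeta$ be typical sceneries such that
$w_n(\eta)\in\sR_n(\zeta)$ and $w_n(\zeta)\in\sR_n(\eta)$ for all large
$n$. Then $\eta\approx\zeta$.
\end{lemma}

\begin{proof}
For each large $n$, choose a simple path $R_n:[0,k_n]\to[-T_n,T_n]$ such
that $\zeta\circ R_n$ has summary $w_n(\eta)$. Put $z_n:=R_n(4n)$. Comparing
the group elements in the summaries gives
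\begin{equation}\label{address}
\zeta\br{z_n,R_n(4n+Km)}=\eta\br{0,bm}\qquad(1\leq m\leq n).
\end{equation}

We first show that $(z_n)$ is bounded. Choose $m_0$ such that, for every
$m\geq m_0$, the path $R_m$ is defined, $|\eta\br{0,bm}|\geq bm/4$, the
condition in (b) holds for $\zeta$, and $2Km\leq T_m$. Let $m_0\leq m<n$
and suppose that $|z_n|\leq2T_{m+1}$. By~(\ref{address}), used for both
$R_n$ and $R_m$, we may apply (b) with $x=z_n$ and $x'=z_m$. This yields
$$
|z_n|\leq|z_m|+2Km\leq2T_m.
$$
Starting from $|z_n|\leq2T_n$ and descending in $m$, we obtain
$|z_n|\leq2T_{m_0}$ for all $n\geq m_0$.

Now compare the letters in the summaries. A tour is at $x$ at time $2n+x$
for $|x|\leq n$. Hence the simple path $\varphi_n(x):=R_n(2n+x)$ satisfies
$$
\zeta(\varphi_n(x))=\eta(x)\qquad(|x|\leq n).
$$
A tour is at $0$ at both times $2n$ and $4n$, so applying $\pi$ to the
letters between these times gives $\zeta\br{\varphi_n(0),z_n}=1$. Thus
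$\zeta\br{0,\varphi_n(0)}=\zeta\br{0,z_n}$ has bounded length, and (a)
shows that $\varphi_n(0)$ is bounded. By a diagonal argument, a subsequence
of $(\varphi_n)$ converges pointwise to a simple path $\varphi:\Z\to\Z$
with $\eta=\zeta\circ\varphi$.

Exchanging $\eta$ and $\zeta$ gives the other half of~(\ref{mutual}). Since
$\eta$ is rigid, $\eta\approx\zeta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Say that a scenery $\eta$ \emph{fits} a sequence of lists
$W=(W_n)_{n\geq1}$ if $\eta$ is typical and
\begin{equation}\label{fit}
w_n(\eta)\in W_n\subset\sR_n(\eta)
\end{equation}
for all large $n$. By~(\ref{success}) and Lemma~\ref{typical}, $\xi$ almost
surely fits the sequence $W(\chi,J)$ produced by the algorithm. By
Lemma~\ref{unique}, any two sceneries that fit the same sequence are
equivalent. So it suffices to output any scenery that fits. We check that
this can be done measurably, and without the extra randomness $J$.

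By inner regularity, there are compact sets
$\Xi_1\subset\Xi_2\subset\cdots$ of typical sceneries whose union almost
surely contains $\xi$. There are finitely many possible lists at each
scale, so the sequences $W$ form a compact product space. The set
$\Gamma_i$ of pairs $(W,\eta)$ with $\eta\in\Xi_i$ that satisfy (\ref{fit})
for all $n\geq i$ is compact. Given $W$, take the first $i$ for which
$\{\eta:(W,\eta)\in\Gamma_i\}$ is nonempty. Let $\Phi(W)$ be the
lexicographically least element of this compact set, the sites being
ordered as $0,1,-1,2,\ldots$. If there is no such $i$, let $\Phi(W)$ be a
fixed scenery. For every cylinder set $U$, the set of $W$ with
$(W,\eta)\in\Gamma_i$ for some $\eta\in U$ is compact. Hence $\Phi$ is
measurable, and
$$
P\bigl(\Phi(W(\chi,J))\approx\xi\bigr)=1.
$$
Since $J$ is independent of $(\xi,S)$, Fubini's theorem provides a
deterministic sequence $j$ for which this equality still holds with $j$ in
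place of $J$. Take $\sA(\chi):=\Phi(W(\chi,j))$.
\end{proof}

\end{document}
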